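# Finite-Memory Prediction as Well as the Best L-Order Predictor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A deterministic $k$-state machine predicts a bounded real-valued individual sequence under square loss and is compared with the best predictor of order $L$ chosen in hindsight. For $L=0$, Dar and Feder showed that the optimal regret is of order $k^{-2/3}$, and they left the higher orders open. This paper determines the exponent for every $L$. The optimal regret is $\Theta(k^{-2/(5L+3)})$ against affine predictors and $\Theta(k^{-2/(5L)})$ against linear predictors, except that for $L=1$ the two bounds differ by a power of $\log\log k$. The upper bound is attained by a new machine, the Normalized Autocorrelation machine, with no assumption on the conditioning of the sequence. The lower bound holds even for machines that have a free clock. Against all Lipschitz predictors of order $L$, the optimal regret is shown to be $\Theta((\log k)^{-1/L})$.

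## I. Introduction

Let $x_1,x_2,\ldots$ be an individual sequence in $[-1,1]$. Before each sample is revealed, a predictor outputs $\hat x_t$, and it then pays $(x_t-\hat x_t)^2$. The standard reference for such a predictor is the best filter $u_0+u_1x_{t-1}+\dots+u_Lx_{t-L}$, fitted to the whole sequence. The excess loss per sample over this reference is the regret. With unlimited memory, the minimax regret over $n$ samples is of order $(\log n)/n$ [2]–[4]. We ask how many states a machine needs in order to guarantee regret $R$.

Inference with finite memory has a long history [5], surveyed in [6]. Meron and Feder [7] studied individual binary sequences, with constant and Markov references, and introduced the Exponential Decaying Memory (EDM) machine. Dar and Feder [1] treated real-valued sequences with the empirical mean as the reference, which is the case $L=0$, and proved that the answer is $\Theta(R^{-3/2})$. They presented this as a first step towards competing with the best $L$-order predictor for any $L$. Later memory bounds for online learning, such as [8], concern a large finite set of experts. We know of no earlier determination of the exponent for any $L\ge1$.

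We show that competing with filters that use $L$ past samples and have $D$ free coefficients requires
$$R^{-(L+3D/2)}$$
states, and that this number suffices, up to a constant factor (a doubly logarithmic factor when $L=1$). Each past sample costs a factor $R^{-1}$. Each coefficient costs $R^{-1}$ for its value and a further $R^{-1/2}$ for accumulating its gradient.

Two difficulties appear when $L\ge1$. First, the regressors may be nearly collinear for long stretches, so the loss has no curvature with which to absorb rounding errors. The usual analysis of quantized gradient descent then requires $R^{-(L+2D)}$ states. Second, the lower bound in [1] counts states ordered along a line, whereas we must show that three kinds of information cannot share the same memory.

Section II gives the definitions and the main theorem. Section III constructs the machine and bounds its regret. Section IV proves the matching lower bound. Section V treats nonlinear predictors of order $L$, and Section VI concludes.

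## II. Preliminaries

Set $x_t=0$ for $t\le0$ and $p_t=(x_{t-1},\ldots,x_{t-L})$. The letters $c,C$ denote positive constants that may change from line to line. These, and the constants in $O(\cdot)$ and $\Theta(\cdot)$, depend only on $L$.

**Definition 1.** A reference predictor outputs $\langle u,z_t\rangle$, where $u\in\mathbb R^D$ is unrestricted. In the *linear* class, $L\ge1$, $z_t=p_t$ and $D=L$. In the *affine* class, $L\ge0$, $z_t=(1,p_t)$ and $D=L+1$. The maximal regret of a predictor $U$ is
$$R_n(U)=\sup_{x_1^n}\frac1n\Big[\sum_{t=1}^n(x_t-\hat x_t)^2-\inf_u\sum_{t=1}^n(x_t-\langle u,z_t\rangle)^2\Big],\qquad R_{\max}(U)=\limsup_{n\to\infty}R_n(U).$$

**Definition 2.** A $k$-state machine has a fixed initial state $s_1$, predicts $\hat x_t=g(s_t)$, and moves to $s_{t+1}=\varphi(s_t,x_t)$, where $\varphi$ is Borel. The machine is *time-varying* if $g$ and $\varphi$ may also depend on $t$. We write $k(R)$ for the least number of states of a time-invariant machine with $R_{\max}\le R$.

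The threshold machines of [1] are a special case. All memory, including any stored samples, is counted in the state.

**Theorem 1.** *Let $\alpha=L+3D/2$, that is, $\alpha=(5L+3)/2$ for the affine class and $\alpha=5L/2$ for the linear class. For all sufficiently small $R$,*
$$cR^{-\alpha}\le k(R)\le CR^{-\alpha}\qquad(L\neq1).$$
*For $L=1$ the same holds with the upper bound multiplied by $\log\log(1/R)$.*

Theorem 1 follows from Theorems 2 and 3 below. We close this section with the tools used in the construction, assuming $L\ge1$.

Vectors in $\mathbb R^{L+1}$ are indexed by $0,\ldots,L$, with standard basis $e_0,\ldots,e_L$. For a positive semidefinite matrix $E$, write
$$E(a)=a^{\mathsf T}Ea,\qquad E_*=\inf_{a_0=1}E(a),\qquad G(E)=(E-E_*e_0e_0^{\mathsf T})^{1/2}.$$
The matrix under the root is positive semidefinite, and $E(a)-E_*=|G(E)a|^2$ whenever $a_0=1$. Put
$$\Lambda=2^L,\qquad \mathcal A=\{a:\ a_0=1,\ \|a\|_1\le\Lambda\},\qquad (a*x)_t=\sum_{i=0}^La_ix_{t-i}.$$
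Thus $(a*x)_t$ is the error of a linear predictor. The first lemma reduces arbitrary coefficients to bounded ones.

**Lemma 1.** *Suppose $E\succeq0$ and $E+B$ is Toeplitz, where $B$ is symmetric and $\|B\|\le h$. Then $\min_{\mathcal A}E\le E_*+2\Lambda^2h$.*

*Proof.* See Appendix A. ∎

For $q\in[-1,1]^L$, let $B(q)=\sum_{i=1}^Lv_iv_i^{\mathsf T}$, where $v_i=(0,\ldots,0,q_1,\ldots,q_{L+1-i})$ begins with $i$ zeros. Then $0\preceq B(q)\preceq L^2I$, and the $(r,r+h)$ entry of $B(q)$ is $\sum_{l=1}^rq_lq_{l+h}$. Comparing entries shows that, for $Y=(y,q)$ and $q'=(y,q_1,\ldots,q_{L-1})$,
$$YY^{\mathsf T}+B(q')-B(q)\ \text{ is symmetric Toeplitz with first row }(y^2,yq_1,\ldots,yq_L).\tag{1}$$

Let $\kappa=1/(2\Lambda^2)$ and let $\nu$ be the uniform probability measure on $\mathcal A$. Write $\langle\cdot\rangle_E$ for expectation under the probability measure proportional to $e^{-\kappa E(a)}d\nu(a)$, and set
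$$W(E)=-\frac1\kappa\ln\int e^{-\kappa E(a)}d\nu(a).$$
The next lemma collects standard facts on exponential weights; see [9] for (i) and [10] for (iii).

**Lemma 2.** *For $E,E'\succeq0$ and $Y\in[-1,1]^{L+1}$:*

*(i) $(\langle a\rangle_E\cdot Y)^2\le W(E+YY^{\mathsf T})-W(E)$;*

*(ii) $W(E)-W(E')\le\langle E(a)-E'(a)\rangle_{E'}$;*

*(iii) $\langle E(a)\rangle_E\le\min_{\mathcal A}E+L/\kappa$.*

*Proof.* See Appendix B. ∎

We also use the following covering bound [11, Ch. 5]; see also [12].

**Lemma 3.** *Let $S$ be a semialgebraic set of dimension at most $L$ in a ball of radius $r$ in $\mathbb R^M$, defined by a Boolean combination of at most $h$ polynomial inequalities of degree at most $h$. For $0<\delta\le1$, the set $S$ contains a $\delta$-net of at most $C(M,h,r)\,\delta^{-L}$ points.*

## III. The Normalized Autocorrelation machine

### A. Designing the machine

We begin with the linear class. Fix an integer $J$ such that $\varepsilon=4^{-J}$ satisfies $1/\varepsilon\ge\max\{8,2L^2\}$. The machine stores a level $j\in\{0,\ldots,J\}$, a quantized past $q$, and a matrix $E$.

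For each level $j$, let
$$m_j=\Big\lceil\frac{2^{-j}}{(j+1)\varepsilon}\Big\rceil,\qquad \mathcal G_j=\Big\{\frac{i\,2^{-j}}{m_j}:\ i\in\mathbb Z,\ |i|\le m_j\Big\},\qquad d_j=\frac1\varepsilon+\frac{4^{-j}}8 .$$
For any integer $j\le J$, let $\mathcal P_j$ be the union of the grids $\mathcal G_l$ over all levels $l\ge j$. Define
$$\mathcal E(j,q)=\{E\succeq0:\ E+B(q)\text{ is Toeplitz with diagonal entries }d_j\}.$$
This set contains $d_jI-B(q)$ and has dimension at most $L$.

The set $\{\sqrt\varepsilon\,G(E):E\in\mathcal E(j,q)\}$ lies in a ball of radius $C$. It is defined by one fixed first-order formula with parameters $\varepsilon,d_j,q$, so by quantifier elimination it has a semialgebraic description of bounded size. Its dimension is at most $L$, since semialgebraic maps do not increase dimension. By Lemma 3 with $\delta=\varepsilon^{3/2}2^{-j}$, there is a set $\mathcal N(j,q)\subset\mathcal E(j,q)$ with
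$$|\mathcal N(j,q)|\le C\,(2^j\varepsilon^{-3/2})^L\tag{2}$$
such that every $E\in\mathcal E(j,q)$ has some $E'\in\mathcal N(j,q)$ satisfying
$$\|G(E)-G(E')\|\le\varepsilon2^{-j}.\tag{3}$$

**Definition 3.** The states of the *Normalized Autocorrelation* (NA) machine are the triples $(j,q,E)$ with $q_i\in\mathcal P_{j-i+1}$ for $1\le i\le L$ and $E\in\mathcal N(j,q)$. The initial state has $j=0$ and $q=0$. The prediction is $\hat x=-\sum_{i=1}^L\langle a_i\rangle_E\,q_i$. On input $x$, the next state $(j',q',E')$ is computed as follows.

1. Let $j'$ be the largest level with $j'\le j+1$ and $|x|\le2^{-j'}$.
2. Round $x$ away from zero to a point $y\in\mathcal G_{j'}$. Put $Y=(y,q)$ and $q'=(y,q_1,\ldots,q_{L-1})$.
3. Put $E^+=E+YY^{\mathsf T}$ and $F=L^2I-B(q')$, and let
$$\beta=d_j+y^2+\varepsilon-d_{j'},\qquad\gamma=\frac{\beta}{d_{j'}-L^2},\qquad E^-=\frac{E^++\varepsilon I+\gamma F}{1+\gamma}.$$
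4. Round $E^-$ to a matrix $E'\in\mathcal N(j',q')$ as in (3).

**Lemma 4.** *The transition is well defined, and $\varepsilon4^{-j'}/16\le\gamma\le4\varepsilon$.*

*Proof.* We have $\beta=y^2+\varepsilon+(4^{-j}-4^{-j'})/8\le2$. We claim that $\beta\ge4^{-j'}/8$. This is immediate if $j'=j+1$, and also if $j'=J$, since then $\varepsilon=4^{-j'}$. In the remaining case the maximality of $j'$ gives $|y|\ge|x|>2^{-j'-1}$, and the claim follows. Since $1/(2\varepsilon)\le d_{j'}-L^2\le2/\varepsilon$, we obtain the bounds on $\gamma$.

As $\gamma>0$ and $F\succeq0$, we have $E^-\succeq0$. By (1), the matrix $E^-+B(q')$ is Toeplitz with diagonal entries $(d_{j'}+\beta+\gamma L^2)/(1+\gamma)=d_{j'}$. Hence $E^-\in\mathcal E(j',q')$. Finally, $j'\le j+1$ implies $q_i'\in\mathcal P_{j'-i+1}$ for every $i$. ∎

**Comments.**

- The matrix $E+B(q)$ is an autocorrelation matrix with forgetting. The forgetting rate $\gamma$ follows the energy of the input, so the diagonal is determined by the level. Only $L$ of the $L+1$ autocorrelations must be stored.
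- Rounding is applied to a square root, an idea familiar from square-root filtering [13]. Its error is therefore small wherever the excess loss is small, and forgetting can pay for it even when $E$ is nearly singular.
- Small inputs cause little forgetting and require a finer net. The past samples then lie in a smaller range, which compensates for the size of the net.

### B. Performance evaluation

**Theorem 2.** *For either reference class and every sufficiently small $\varepsilon=4^{-J}$, there is a time-invariant machine $U$ with*
$$R_n(U)\le C\Big(\varepsilon+\frac1{\varepsilon n}\Big)\quad\text{for all }n.$$
*It has at most $C\varepsilon^{-\alpha}$ states if $L\ne1$, and at most $C\varepsilon^{-\alpha}\log J$ states if $L=1$.*

*Proof for the linear class.* We use the NA machine.

*Number of states.* Since $2^{-l}\ge(l+1)\varepsilon$ for $0\le l\le J$, we have $|\mathcal G_l|\le5\cdot2^{-l}/((l+1)\varepsilon)$. Thus at level $j$ each $q_i$ takes at most $C2^{-j}/((j+1)\varepsilon)$ values. By (2), the number of states is at most
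$$C\sum_{j=0}^J\Big(\frac{2^{-j}}{(j+1)\varepsilon}\Big)^L\Big(\frac{2^j}{\varepsilon^{3/2}}\Big)^L=C\varepsilon^{-5L/2}\sum_{j=0}^J(j+1)^{-L}.$$
The last sum is bounded for $L\ge2$ and is $O(\log J)$ for $L=1$.

*Loss in one step.* Fix $a^\circ\in\mathcal A$ and define $\Phi(E)=E(a^\circ)-W(E)$. Since $y-\hat x=\langle a\rangle_E\cdot Y$, Lemma 2(i) gives
$$(y-\hat x)^2-(a^\circ\cdot Y)^2\le\Phi(E)-\Phi(E^+).\tag{4}$$
We show that forgetting and rounding together cost little:
$$\Phi(E')-\Phi(E^+)\le C\varepsilon.\tag{5}$$

For $a\in\mathcal A$, let $X(a)=|G(E^-)a|^2$ and $X'(a)=|G(E')a|^2$. Step 3 gives $E^--E^+=\varepsilon I+\gamma(F-E^-)$. Hence, on $\mathcal A$, the function $E'(a)-E^+(a)$ differs by a constant from
$$H(a)=X'(a)-X(a)-\gamma X(a)+\gamma F(a)+\varepsilon|a|^2 .$$
By Lemma 2(ii), the left side of (5) is at most $H(a^\circ)-\langle H\rangle_{E'}$.

Let $\rho=\Lambda\varepsilon2^{-j'}$. By (3), $|\sqrt{X'}-\sqrt X|\le\rho$ on $\mathcal A$. Using the lower bound on $\gamma$ in Lemma 4,
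$$|X'-X|\le2\rho\sqrt X+\rho^2\le\gamma X+\frac{\rho^2}\gamma+\rho^2\le\gamma X+17\Lambda^2\varepsilon .$$
Also $0\le\gamma F(a)+\varepsilon|a|^2\le C\varepsilon$ and $X\le2X'+2\rho^2$. Therefore, on $\mathcal A$,
$$H\le C\varepsilon,\qquad -H\le2\gamma X+C\varepsilon\le C\varepsilon(X'+1).$$
The matrix $E'+B(q')$ is Toeplitz, so Lemma 1 gives $\min_{\mathcal A}X'\le C$. Lemma 2(iii) then gives $\langle X'\rangle_{E'}\le C$. This proves (5).

Every stored matrix has trace at most $C/\varepsilon$, so $|\Phi|\le C/\varepsilon$ at every state. Let $y_t$ be the quantized samples, with $y_t=0$ for $t\le0$. Summing (4) and (5) yields
$$\sum_{t=1}^n(y_t-\hat x_t)^2\le\sum_{t=1}^n(a^\circ*y)_t^2+C(\varepsilon n+1/\varepsilon).\tag{6}$$

*Quantization loss.* Let $j_t$ be the level after reading $x_t$, with $j_t=0$ for $t\le0$. Then
$$|x_t|\le|y_t|\le2^{-j_t},\qquad|x_t-y_t|\le(j_t+1)\varepsilon,\qquad|\hat x_t|\le\Lambda\max_{1\le i\le L}|y_{t-i}|.$$
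Replacing $y$ by $x$ changes the $t$-th term on either side of (6) by at most
$$C\varepsilon\sum_{t-L\le r,r'\le t}(j_r+1)2^{-j_{r'}}\le C\varepsilon\sum_{t-L\le r,r'\le t}\big(1+|j_r-j_{r'}|\big).$$
The level starts at zero, stays nonnegative, and rises by at most one per step. Hence $\sum_{t\le n}|j_t-j_{t-1}|\le2n$, and the total change is at most $C\varepsilon n$. We conclude that
$$\sum_{t=1}^n(x_t-\hat x_t)^2\le\min_{a\in\mathcal A}\sum_{t=1}^n(a*x)_t^2+C(\varepsilon n+1/\varepsilon).\tag{7}$$

*Unrestricted coefficients.* Let $E=\sum_{t=1}^n(x_t,p_t)(x_t,p_t)^{\mathsf T}$. The best linear predictor has total loss $E_*$, and $E+B(p_{n+1})$ is Toeplitz by (1). By Lemma 1, the minimum in (7) is at most $E_*+C$. ∎

### C. Adding an intercept

*Proof of Theorem 2 for the affine class.* We place an EDM machine [1], [7] in front of the NA machine. Set $\mu_t=0$ for $t\le1$ and $w_t=x_t-\mu_t$. For $t\ge1$, let $\mu_{t+1}$ be a point of $\varepsilon^{3/2}\mathbb Z\cap[-1,1]$ nearest to $\mu_t+\varepsilon w_t$. This uses $2\varepsilon^{-3/2}+1$ states.

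Let $\bar x$ be the mean of $x_1^n$ and put $\delta_t=\mu_t-\bar x$. Then $\delta_{t+1}=\delta_t+\varepsilon w_t+r_t$ with $|r_t|\le\varepsilon^{3/2}/2$. Squaring and using $2r_t\delta_t\le\varepsilon\delta_t^2+\varepsilon^2/4$ gives
$$\delta_{t+1}^2\le\delta_t^2+\varepsilon(2w_t\delta_t+\delta_t^2)+7\varepsilon^2 .$$
Therefore
$$\sum_{t=1}^n(2w_t\delta_t+\delta_t^2)\ge-4/\varepsilon-7\varepsilon n.\tag{8}$$
The summand equals $(x_t-\bar x)^2-w_t^2$, so predicting $\mu_t$ settles the case $L=0$.

For $L\ge1$, feed $w_t/2$ to the NA machine and predict $\mu_t$ plus twice its output. The numbers of states multiply, which gives the claimed count. By (7), for every $a\in\mathcal A$,
$$\sum_t(x_t-\hat x_t)^2\le\sum_t(a*w)_t^2+C(\varepsilon n+1/\varepsilon).$$
Let $A=\sum_ia_i$. Since $x_t-\bar x=w_t+\delta_t$ and $|\delta_{t+1}-\delta_t|\le3\varepsilon$, we have
$$(a*(x-\bar x))_t=(a*w)_t+A\delta_t+O(\varepsilon),\qquad\sum_t(a*w)_t\delta_t=A\sum_tw_t\delta_t+O(\varepsilon n+1).$$
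Consequently
$$\sum_t(a*(x-\bar x))_t^2=\sum_t(a*w)_t^2+A^2\sum_t(2w_t\delta_t+\delta_t^2)+O(\varepsilon n+1).$$
By (8), the total loss of the machine exceeds $\min_{a\in\mathcal A}\sum_t(a*(x-\bar x))_t^2$ by at most $C(\varepsilon n+1/\varepsilon)$.

It remains to compare this minimum with the best affine predictor. Let $V_t=(x_t-\bar x,\ldots,x_{t-L}-\bar x)$, let $\bar V$ be the average of $V_1,\ldots,V_n$, and put $E=\sum_t(V_t-\bar V)(V_t-\bar V)^{\mathsf T}$. The best affine predictor has total loss $E_*$. The entries of $\bar V$ are at most $L/n$ in absolute value, so $E=\sum_tV_tV_t^{\mathsf T}+O(1)$. Entries of $\sum_tV_tV_t^{\mathsf T}$ on the same diagonal differ by at most $8L$. Thus $E$ is within $O(1)$ of a symmetric Toeplitz matrix, and Lemma 1 shows that the minimum is at most $E_*+C$. ∎

## IV. Lower bound on the maximal regret of any k-state machine

Throughout this section, fix a possibly time-varying $k$-state machine $U$, a horizon $n$, and $R>0$ with $R_n(U)\le R$. Write
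$$r_t(v)=(x_t-\hat x_t)^2-(x_t-\langle v,z_t\rangle)^2 .$$
Then $\sum_{t\le n}r_t(v)\le Rn$ for every sequence and every $v\in\mathbb R^D$.

We use a randomized autoregressive version of the threshold sequences of [1].

**Definition 4.** Draw $u$ uniformly from $[-\frac1{2D},\frac1{2D}]^D$. At time $t$, put
$$b_t=\hat x_t-\langle u,z_t\rangle,\qquad x_t=\langle u,z_t\rangle+\xi_t .$$
The magnitudes $|\xi_t|$ are independent of $u$ and of each other, and uniform on $[\frac14,\frac12]$. The sign of $\xi_t$ is negative if $b_t>0$ and positive otherwise.

The samples lie in $[-1,1]$. Given $u$ and the earlier samples, $x_t$ has density at most $4$.

The next lemma says that the machine must track the target predictor to within $O(R)$. It must also accumulate the gradients $\xi_tz_t$ to within $O(\sqrt R)$ per step.

**Lemma 5.** *There are functions $\Psi_t(u,s,p)\in\mathbb R^D$, continuous in $(u,p)$, such that every realization satisfies*
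$$\sum_{t=1}^n|b_t|\le2Rn,\qquad\sum_{t=1}^n\|\Psi_t-\Psi_{t+1}-\xi_tz_t\|_1\le3D\sqrt R\,n,$$
*where $\Psi_t$ stands for $\Psi_t(u,s_t,p_t)$.*

*Proof.* We have $r_t(u)=b_t^2+2|\xi_tb_t|\ge|b_t|/2$. This gives the first bound, and also $\sum_tr_t(u)\ge0$.

Fix a coordinate $i$, and let $u^\pm$ be obtained by adding $\pm\sqrt R$ to that coordinate of $u$. Then
$$r_t(u^\pm)=r_t(u)\pm2\sqrt R\,\xi_tz_{t,i}-Rz_{t,i}^2.\tag{9}$$
Adding the two identities and using $\sum_tr_t(u^-)\le Rn$, we get $\sum_tr_t(u^+)\ge-3Rn$.

Let $V_t(v,s,p)$ be the supremum of $\sum_{l=t}^nr_l(v)$ over all continuations $x_t^n$, starting at time $t$ from state $s$ and past $p$. Set $V_{n+1}=0$. These functions are finite. They are locally Lipschitz in $(v,p)$, because the machine's predictions do not depend on $(v,p)$ once $s$ and the continuation are given. The quantities
$$\lambda_t(v)=V_t(v,s_t,p_t)-r_t(v)-V_{t+1}(v,s_{t+1},p_{t+1})$$
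are nonnegative, and by telescoping their sum is at most $Rn-\sum_tr_t(v)$. Thus $\sum_t\lambda_t(u)\le Rn$ and $\sum_t\lambda_t(u^+)\le4Rn$.

Define the $i$-th coordinate of $\Psi_t(u,s,p)$ to be $[V_t(u^+,s,p)-V_t(u,s,p)]/(2\sqrt R)$. By (9),
$$\Psi_{t,i}-\Psi_{t+1,i}-\xi_tz_{t,i}=\frac{\lambda_t(u^+)-\lambda_t(u)-Rz_{t,i}^2}{2\sqrt R}.$$
The absolute values sum to at most $3\sqrt R\,n$. ∎

Next we show that these requirements constrain independent quantities. For a time $\tau$, consider the window $\{\tau-2L-D,\ldots,\tau+L+D-1\}$. Its last $2(L+D)$ samples form three consecutive blocks:
$$\zeta=(x_{\tau-L-D},\ldots,x_{\tau-L-1}),\qquad p=p_\tau,\qquad\chi=(x_\tau,\ldots,x_{\tau+L+D-1}).$$
Define
$$\Gamma=\sum_{t=\tau-L-D}^{\tau-1}(x_t-\langle u,z_t\rangle)z_t\in\mathbb R^D,\qquad\Pi=\big(\langle u,z_t\rangle\big)_{t=\tau}^{\tau+L+D-1}\in\mathbb R^{L+D},$$
and the Jacobian determinants
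$$\Delta_1=\det\frac{\partial\Gamma}{\partial\zeta},\qquad\Delta_2=\det\frac{\partial\Pi}{\partial(u,p)}.$$
Here $u$ and the samples in the window are treated as independent variables. Note that $\Pi$ and $\Delta_2$ depend only on $(u,p,\chi)$.

**Lemma 6.** *There is $\omega>0$, depending only on $L$, such that for every window contained in $\{1,\ldots,n\}$,*
$$\Pr(|\Delta_1|\ge\omega,\ |\Delta_2|\ge\omega)\ge3/4 .$$

*Proof.* The joint density of $u$ and the samples in the window is at most $C$ and is supported in a fixed cube. The zero set of a nonzero polynomial has measure zero. It therefore suffices to show that neither polynomial vanishes identically.

Take $u=0$, and let $x_r$ be an entry of $\zeta$. The derivative of the lag-$i$ coordinate of $\Gamma$ with respect to $x_r$ is $x_{r-i}+x_{r+i}$. The derivative of the intercept coordinate, if present, is $1$. Set $x_{\tau-2L-1}=1$ and all other samples to zero. In the linear case the resulting gradient vectors are the $L$ unit vectors. In the affine case they are $(1,0)$ and the vectors $(1,e)$, where $e$ runs over those unit vectors. In both cases $|\Delta_1|=1$.

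If $L=0$, then $\Delta_2=1$. Otherwise, the last $D$ coordinates of $\Pi$ do not involve $p$. The derivative of the first $L$ coordinates with respect to $p$ is triangular after reordering, with the lag-$L$ coefficient $u_L$ on its diagonal. Hence
$$\Delta_2=\pm u_L^L\det(z_{\tau+L},\ldots,z_{\tau+L+D-1}).$$
The last determinant is $\pm1$ when $x_{\tau+L-1}=1$ and all other samples vanish. ∎

We need one elementary volume estimate. Let $P:\mathbb R^M\to\mathbb R^M$ be a polynomial map of degree at most two, and let $Q$ be a cube of side $\rho$. By Bézout's theorem, every point has at most $2^M$ preimages at which the Jacobian is nonsingular. The change of variables formula then gives
$$\operatorname{vol}\{P\in Q,\ |\det P'|\ge\omega\}\le(2\rho)^M/\omega.\tag{10}$$

**Theorem 3.** *Let $n\ge6L+4D$ and $R>0$. Every $k$-state machine with $R_n(U)\le R$, time-varying or not, satisfies $k\ge cR^{-(L+3D/2)}$.*

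*Proof.* Put
$$Z_t=\frac{|b_t|}R+\frac{\|\Psi_t-\Psi_{t+1}-\xi_tz_t\|_1}{\sqrt R}.$$
By Lemma 5, $\sum_tZ_t\le(2+3D)n$. At least $n/2$ windows fit in $\{1,\ldots,n\}$, and each time belongs to at most $3L+2D$ of them. So for some fixed $\tau$, the expected sum of $Z_t$ over the window is at most $K/4$, where $K=8(3L+2D)(2+3D)$. By Markov's inequality and Lemma 6, the following two conditions hold together with probability at least $1/2$:

(a) $\ \|\Gamma-\Psi_{\tau-L-D}+\Psi_\tau(u,s_\tau,p)\|_\infty\le K\sqrt R\ $ and $\ |\Delta_1|\ge\omega$;

(b) $\ \|\Pi-(\hat x_\tau,\ldots,\hat x_{\tau+L+D-1})\|_\infty\le KR\ $ and $\ |\Delta_2|\ge\omega$.

Fix a state $s$. Let $I_a$ be the indicator of (a) with $s_\tau$ replaced by $s$. Let $I_b$ be the indicator of (b) with the predictions computed by running the machine from $s$ at time $\tau$ on the input $\chi$. Then
$$\Pr\big(\text{(a)},\ \text{(b)},\ s_\tau=s\big)\le\mathbb E[I_aI_b],$$
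and $I_b$ is a function of $(u,p,\chi)$ alone.

Condition on $u$ and on all samples before time $\tau-L-D$. This fixes $\Psi_{\tau-L-D}$, and the conditional density of $(\zeta,p,\chi)$ is at most $4^{2(L+D)}$. For fixed $p$, the condition $I_a=1$ places the quadratic function $\Gamma(\zeta)$ in a cube of side $2K\sqrt R$ that does not depend on $\zeta$. By (10), $\int I_a\,d\zeta\le CR^{D/2}$, uniformly in everything that has been fixed. Therefore
$$\mathbb E[I_aI_b]\le CR^{D/2}\int I_b\,du\,dp\,d\chi .$$
For fixed $\chi$, the condition $I_b=1$ places the quadratic function $\Pi(u,p)$ in a fixed cube of side $2KR$. By (10), the last integral is at most $CR^{L+D}$.

Summing over the $k$ states gives $\frac12\le CkR^{L+3D/2}$. ∎

*Proof of Theorem 1.* If $R_{\max}(U)\le R$, then $R_n(U)\le2R$ for large $n$, and Theorem 3 gives the lower bound. Theorem 2, with $\varepsilon$ a sufficiently small multiple of $R$, gives the upper bound. ∎

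Note that Theorem 3 applies at every horizon $n\ge6L+4D$. Thus any deterministic predictor with the minimax regret $O((\log n)/n)$ needs at least $\alpha\log_2n-O(\log\log n)$ bits of memory. Moreover, for $n\ge CR^{-2}$ and $L\ne1$, a free clock saves at most a constant factor in the number of states.

## V. Nonlinear predictors of order L

An $L$-order predictor may also be understood as a general function of $p_t$, with $L\ge1$. Some regularity is then needed. An adversary can choose distinct samples of modulus nearly $1$, with sign opposite to the prediction, and an unrestricted function fits them exactly.

Let $k_{\rm Lip}(R)$ be defined as $k(R)$, with the reference class replaced by all functions $f:[-1,1]^L\to[-1,1]$ that are $1$-Lipschitz in the maximum norm. Memory bounds for the stochastic version of this problem were studied by Quan and Lin [14], who also raised the question for worst-case regret.

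**Theorem 4.** *As $R\to0$, $\log k_{\rm Lip}(R)=\Theta(R^{-L})$.*

*Proof.* The lower bound is proved in Appendix C. For the upper bound we quantize a multiscale expansion, following the chaining idea of [15].

Fix $I$. For $0\le i\le I$, partition $[-1,1]^L$ into $2^{iL}$ dyadic cubes. For a cube $Q$ at scale $i$, let $f_Q$ be the value of $f$ at its center minus the value at the center of its parent, subtracting nothing when $i=0$. Then $|f_Q|\le2^{-i}$, and $\tilde f(p)=\sum_{Q\ni p}f_Q$ is within $2^{-I}$ of $f(p)$.

Put $\eta_i=2^{i-2I}$. The machine stores the finest cube containing $p_t$. For every cube $Q$ at scale $i$, it also stores a coefficient $\theta_Q\in[-2^{-i},2^{-i}]$ on a grid of spacing $2^i\eta_i^2$. It predicts $\hat x_t=\sum_{Q\ni p_t}\theta_Q$. With $e=x_t-\hat x_t$, it replaces each of these coefficients by the grid point $\theta_Q'$ nearest to $\theta_Q+\eta_ie$.

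Here $|e|\le3$. Clipping to the interval does not increase the squared distance to $f_Q$, and rounding increases it by at most $2\eta_i^2$. Hence
$$2e(f_Q-\theta_Q)\le\frac{(\theta_Q-f_Q)^2-(\theta_Q'-f_Q)^2}{\eta_i}+11\eta_i .$$
By convexity, $e^2-(x_t-\tilde f(p_t))^2\le\sum_{Q\ni p_t}2e(f_Q-\theta_Q)$. Summing over time, and using $\sum_i\eta_i\le2^{1-I}$, gives $R_{\max}=O(2^{-I})$.

A coefficient at scale $i$ takes $2\cdot16^{I-i}+1$ values. The number of bits is therefore at most
$$IL+\sum_{i=0}^I2^{iL}\big(4(I-i)+2\big)=O(2^{IL}).$$
Taking $2^{-I}$ proportional to $R$ completes the proof. ∎

## VI. Summary and conclusions

We determined the exponent of the tradeoff between states and regret for deterministic prediction of order $L$, the problem posed at the end of [1]. For every $L$, the memory needed to compete with the best affine predictor is
$$\Big(\frac{5L+3}2+o(1)\Big)\log_2\frac1R\ \text{ bits}.$$
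For $L\neq1$ the formula is exact up to an additive constant. Without an intercept the coefficient is $5L/2$. Competing with all Lipschitz predictors of the same order takes $\Theta(R^{-L})$ bits.

Some questions remain. For $L=1$ we do not know whether the factor $\log\log(1/R)$ in the number of states is necessary. We have not optimized the dependence of the constants on $L$, or the cost of computing the machine's tables. Randomized machines and vector-valued sequences are not covered by these results.

## Appendix A. Proof of Lemma 1

We use the classical passage to a minimum-phase filter [16]. Given $a$ with $a_0=1$, write $\sum_ia_iz^i=\prod_{i=1}^L(1-\lambda_iz)$ and put $M=\prod_i\max\{1,|\lambda_i|\}\ge1$. Replace every $\lambda_i$ of modulus greater than one by $1/\bar\lambda_i$, and let $\tilde a$ be the resulting real coefficient vector. Then $\tilde a\in\mathcal A$ and $\|a\|_1\le\Lambda M$.

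On the unit circle, the squared modulus of the polynomial has been divided by $M^2$. So has each of its Fourier coefficients $\sum_ia_ia_{i+l}$. The quadratic form of the symmetric Toeplitz matrix $T=E+B$ is linear in these coefficients, so $T(\tilde a)=T(a)/M^2$. Since $E(a)\ge0$,
$$E(\tilde a)\le\frac{E(a)+h|a|^2}{M^2}+h|\tilde a|^2\le E(a)+2\Lambda^2h .$$
Take the infimum over $a$. ∎

## Appendix B. Proof of Lemma 2

The function $r\mapsto e^{-\kappa r^2}$ is concave on $[-\Lambda,\Lambda]$, and $|a\cdot Y|\le\Lambda$ on $\mathcal A$. Hence
$$\langle e^{-\kappa(a\cdot Y)^2}\rangle_E\le e^{-\kappa(\langle a\rangle_E\cdot Y)^2},$$
which is (i). Part (ii) is Jensen's inequality applied to $W(E)-W(E')=-\kappa^{-1}\ln\langle e^{-\kappa(E-E')}\rangle_{E'}$.

For (iii), let $a^*$ minimize $E$ on $\mathcal A$. Put $h(a)=E(a)-E(a^*)$ and $Z(\lambda)=\int e^{-\lambda h}d\nu$. For $0<\theta\le1$, convexity gives $h(a^*+\theta(a-a^*))\le\theta h(a)$. Restricting the integral to the copy of $\mathcal A$ contracted towards $a^*$ gives $Z(\lambda/\theta)\ge\theta^LZ(\lambda)$. Thus $\lambda^LZ(\lambda)$ is nondecreasing, and $\langle h\rangle_E=-Z'(\kappa)/Z(\kappa)\le L/\kappa$. ∎

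## Appendix C. Proof of the lower bound in Theorem 4

Suppose a $k$-state machine has maximal regret at most $R$ against the Lipschitz class at horizon $n$. Put
$$\lambda=\frac{8^{-L}}{16L},\qquad m=\Big\lfloor\frac{\lambda}{64^{L+1}eR}\Big\rfloor,\qquad N=\Big\lfloor\frac{m^L}{32\cdot8^L}\Big\rfloor,$$
where $e$ is Euler's number. Assume that $R$ is small enough for $N\ge1$, and that $n\ge4NL$.

Partition $[-1,1]^L$ into $m^L$ cubes of side $2/m$. Let $\psi_Q(p)$ be the distance in the maximum norm from $p$ to the complement of $Q$. Draw independent $\theta_Q$ uniformly from $[-1,1]$, and set $f=\sum_Q\theta_Q\psi_Q$. This function is $1$-Lipschitz and bounded by $1/2$. Generate the sequence as in Definition 4, with $f(p_t)$ in place of $\langle u,z_t\rangle$. As before, $\sum_t|b_t|\le2Rn$.

By averaging, there is $\tau>L$ such that the times $t_l=\tau+lL$, $0\le l<2N$, are at most $n$ and satisfy $\mathbb E\sum_l|b_{t_l}|\le8NR$. The pasts $p_{t_l}$ are consecutive disjoint blocks of samples. Call $l$ *good* if $p_{t_l}$ lies in a cube $Q$ containing none of the earlier blocks, and $\psi_Q(p_{t_l})\ge\lambda/m$.

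Given $\theta$ and the earlier blocks, $p_{t_l}$ has density at most $4^L$. So $l$ fails to be good with probability at most
$$8^L\big(2Nm^{-L}+L\lambda\big)\le1/8 .$$
By Markov's inequality, with probability at least $1/2$ there are at least $N$ good indices and $\sum_l|b_{t_l}|\le32NR$. Call this event $\mathcal B$.

Fix $s_\tau=s$ and the $2NL$ samples in the blocks. This determines the good indices and every prediction $\hat x_{t_l}$. On $\mathcal B$, the coefficients of the first $N$ good cubes lie in a fixed $\ell_1$-ball of radius $32NRm/\lambda$. Its volume is at most $(64eRm/\lambda)^N$.

These $N$ coefficients have prior density $2^{-N}$. Given $\theta$, the samples have density at most $4^{2NL}$ on a cube of volume $2^{2NL}$. Hence
$$\Pr(\mathcal B,\ s_\tau=s)\le\big(64^L\cdot32eRm/\lambda\big)^N\le2^{-N}.$$
Summing over $s$ gives $k\ge2^{N-1}$, and $N\ge cR^{-L}$. For a machine with $R_{\max}\le R$, apply this with $2R$ in place of $R$ and $n$ large. ∎
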